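\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\spe}{\rightsquigarrow}

\title{Stars of Specializations and Descent Theory of Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasi-compact morphism of schemes is known to be a descent morphism exactly when it is pure. We study when it is of \emph{effective} descent, that is, when every descent datum of schemes along it is effective. We introduce a lifting property for finite configurations of specializations, called stars, and prove that it is necessary for every morphism of finite type over a Noetherian base. Together with purity, it is also sufficient for quasi-finite morphisms, for all morphisms of finite type over a field, for smooth projective morphisms, and for smooth morphisms over rings of integers. In each of these cases we obtain an explicit characterization. For instance, an \'etale cover of an irreducible scheme is of effective descent only if it has Zariski-local sections, whereas total ramification can replace a section. We also show that the criterion does not extend to all morphisms: for smooth curves over a discrete valuation ring, Mordell--Weil groups give a further obstruction.
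\end{abstract}

\section*{Introduction}

Grothendieck developed descent in order to construct objects over a scheme $S$ from objects over a cover $p:S'\to S$, and schemes themselves are among the objects one wants to construct \cite{FGA,SGA1}. Let $\Desc(p)$ be the category of $S'$-schemes $X'$ equipped with an isomorphism $\varphi$ between their two pullbacks to $S'\times_SS'$ satisfying the cocycle condition. Base change gives a comparison functor
\[
\Sch/S\longrightarrow \Desc(p).
\]
One calls $p$ a \emph{descent morphism} if this functor is fully faithful, and an \emph{effective descent morphism} if it is an equivalence. By the B\'enabou--Roubaud Theorem \cite{BR}, the latter means that $p^*:\Sch/S\to\Sch/S'$ is monadic.

These definitions make sense in any category with pullbacks. Determining the effective descent morphisms of a given category is what Lucatelli Nunes \cite{LN}, in the setting of Janelidze and Tholen \cite{JT}, calls the basic problem of descent. For topological spaces \cite{RT} and finite preorders \cite{JS}, the solution is a lifting property for chains of convergent ultrafilters or of specializations. In \cite{LN}, formal methods yield effective descent morphisms of enriched categories. Here we take up the basic problem in the category where the subject began.

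The first half of that problem is settled. Mesablishvili \cite{Mes} proved that the quasi-compact descent morphisms of schemes are the pure ones. On effectivity there are sufficient conditions and counterexamples. Split epimorphisms, Zariski covers, and faithfully flat quasi-compact radicial morphisms are of effective descent \cite[VIII, 7.5]{SGA1}. On the other side, non-effective data were constructed by Hironaka \cite[Appendix B]{Har}, by Raynaud \cite{Ray} (see also \cite{Zom}), in \cite[6.7]{BLR}, and, along any separable quadratic extension of fields, by Schr\"oer \cite{Schr}. Artin's theorem \cite{Artin} gives an algebraic space for every datum along an fppf cover, but it does not say for which covers these spaces are always schemes. We know of no earlier characterization, even for \'etale morphisms or over a field.

We show that the answer for the classical covers is again a lifting property. Chains are replaced by \emph{stars}, in which one generic point specializes to finitely many field-valued points lying over a single field-valued point of $S$. All these specializations have to be lifted at once. The resulting criterion favours ramification. For example,
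\[
\Spec\ZZ[1/\ell]\ \sqcup\ \Spec\ZZ[\sqrt{-1}]\longrightarrow\Spec\ZZ
\]
is of effective descent for the prime $\ell=2$ and for no other prime, although $\Spec\ZZ[\sqrt{-1}]$ has rational points over every $\ell\equiv1\pmod 4$.

Section \ref{basic} recalls what is known about pure morphisms, states the main theorems and says what remains open. In Section \ref{formal} we associate a sheaf with a descent datum and prove a general sufficient condition for effectivity, without flatness assumptions and without restrictions on the scheme to be descended.

Section \ref{cyclic} constructs a cyclic version of Hironaka's example. It has a finite set of points with no common affine neighbourhood, and such a neighbourhood appears as soon as the cycle is broken anywhere. In Section \ref{stars} we use it to turn each star that does not lift into a non-effective descent datum.

Section \ref{effective} combines the two directions and proves the characterizations. Finally, Section \ref{further} exhibits the Mordell--Weil obstruction and gives applications.

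\section{Basic Problem}\label{basic}

Throughout, \emph{$S$ is a Noetherian scheme and $p:S'\to S$ is of finite type}. The category $\Sch$ contains all schemes, with no finiteness or separation conditions. We write $w\spe z$ when $z$ lies in the closure of $w$. Irreducible schemes are nonempty.

The morphism $p$ is \emph{pure} if, for every affine open $\Spec A\subset S$ and every finite affine open cover $(\Spec A_i)$ of its preimage, the map $M\to M\otimes_A\prod_iA_i$ is injective for all $A$-modules $M$. Faithfully flat morphisms are pure, and purity is stable under base change. We use the following known results.

\begin{theo}[\cite{Oli,Mes,Rydh}]\label{pure}
The morphism $p$ is a descent morphism if and only if it is pure. In that case:
\begin{enumerate}
\item every base change of $p$ is a descent morphism and a topological quotient map;
\item every descent datum $(X',\varphi)$ with $X'$ affine over $S'$ comes from a scheme affine over $S$.
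\end{enumerate}
\end{theo}

The first assertion is in \cite{Mes}. For the topological statement see \cite[Remark 2.5]{Rydh}. Item 2 follows from descent of modules along pure ring maps \cite{Oli}, \cite[Tag 08XA]{Stacks}.

\begin{defi}[Stars]\label{star}
A \emph{star} in $S$ consists of an integral affine scheme $T$, essentially of finite type over $S$, a field $\Omega$, and points $\sigma_1,\dots,\sigma_r\in T(\Omega)$, $r\geq1$, which all have the same image $\sigma\in S(\Omega)$.

A \emph{lift} of this star consists of an extension $\Omega'/\Omega$, a point $\sigma'\in S'(\Omega')$ over $\sigma$, and a point $w$ of $T\times_SS'$ over the generic point of $T$, subject to the following condition. Let $a_i$ be the point of $T\times_SS'$ defined by $(\sigma_i,\sigma')$. Whenever $a_i$ and $a_j$ lie over the same point $t\in T$ (the case $i=j$ included), there is a point $z$ over $t$ with
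\[
w\spe z,\qquad z\spe a_i,\qquad z\spe a_j .
\]
We say that $p$ \emph{lifts stars} if every star in $S$ has a lift.
\end{defi}

In particular $w$ specializes to all the $a_i$. A morphism that lifts stars is surjective. If $p$ lifts stars and factors through $F\to S$, then $F\to S$ lifts stars.

\begin{defi}[Centred schemes]
A nonempty scheme $W$ of finite type over a field $k$ is \emph{centred} if the irreducible components of $W_{\bar k}$ have a point in common.
\end{defi}

Geometrically irreducible schemes are centred. The spectrum of a finite extension of $k$ is centred exactly when the extension is purely inseparable.

\begin{theo}[Lifting Theorem]\label{necessity}
Every effective descent morphism $p$ is pure and lifts stars.
\end{theo}

\begin{theo}[Characterization]\label{main}
In each of the four cases below, the following are equivalent:
\begin{enumerate}
\item[(i)] $p$ is an effective descent morphism in $\Sch$;
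\item[(ii)] $p$ is pure and lifts stars;
\item[(iii)] $p$ is pure and satisfies the condition stated for that case.
\end{enumerate}
\begin{enumerate}
\item[(a)] \emph{$p$ is quasi-finite.} For every integral closed subscheme $Z\subset S$ and every $s\in Z$, there are an open neighbourhood $Z_0$ of $s$ in $Z$ and a finite surjection $\widetilde Z\to Z_0$, with exactly one geometric point over $s$, such that $\widetilde Z\to S$ factors through $p$.
\item[(b)] \emph{$S$ has dimension zero.} Every fibre of $p$ has a centred irreducible component.
\item[(c)] \emph{$p$ is smooth and, locally on $S$, projective.} Let $F\to S$ be the finite \'etale part of the Stein factorization. For every integral closed subscheme $Z\subset S$ and every $s\in Z$, the morphism $F\to S$ has a section over a neighbourhood of $s$ in $Z$.
\item[(d)] \emph{$p$ is smooth and $S$ is the spectrum of the ring of $\Sigma$-integers of a global field}, where $\Sigma$ is a finite nonempty set of places containing the archimedean ones. For every closed point $s\in S$, there is an open subscheme of $S'$ whose generic fibre and whose fibre at $s$ are both geometrically irreducible.
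\end{enumerate}
\end{theo}

Case (a) covers all \'etale morphisms of finite type and all finite morphisms, flat or not. The next result shows that projectivity cannot be dropped from (c), and that $S$ cannot be an arbitrary Dedekind scheme in (d).

\begin{theo}\label{limit}
Over $V=\mathbb{C}[t]_{(t-2)}$ there are two smooth curves with geometrically connected fibres which become isomorphic over the henselization of $V$. Both are pure and lift stars, and exactly one of them is of effective descent.
\end{theo}

\subsection{Open problems}

We do not characterize effective descent for every morphism of finite type. Theorem \ref{necessity} gives a necessary condition and Theorem \ref{sufficiency} a sufficient one, both in that generality, and we prove that they agree in the four cases above. The proof of Theorem \ref{limit} shows that a general criterion must detect whether a point of an elliptic curve over the residue field has a multiple that lifts. It is natural to look for one in terms of zero-cycles and Albanese varieties of the fibres.

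\section{Formal Results}\label{formal}

In this section $p$ is pure and $(X',\varphi)$ is a descent datum along $p$. As in the embedding results recalled in \cite[Section 1]{LN}, we first descend the datum in a larger category and then ask whether the result is a scheme.

\subsection{The sheaf of a descent datum}

For an $S$-scheme $Y$, let $X(Y)$ be the set of morphisms of descent data from the canonical datum on $Y\times_SS'$ to $(X',\varphi)$. This defines a Zariski sheaf $X$ on $S$-schemes. For $Z\to S$ put $X_Z=X\times_SZ$.

By Theorem \ref{pure}, if the pullback of the datum to $Z$ is effective, then the descended scheme represents $X_Z$. Split epimorphisms are of effective descent. Hence, if $Z\to S$ factors through $S'$, then $X_Z$ is the scheme $X'\times_{S'}Z$. In particular $X_{S'}=X'$, and \emph{the datum is effective if and only if $X$ is a scheme}.

Let $|X|$ be the set of field-valued points of $X$, two being identified when they agree over a common extension field. We give $|X|$ the quotient topology for the surjection $|X'|\to|X|$. For an open subset $E\subset|X|$, let $X_E\subset X$ be the subsheaf of points with image in $E$. It is the sheaf of the restriction of the datum to the preimage $E'\subset X'$ of $E$.

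\begin{lem}\label{topology}
\begin{enumerate}
\item For a scheme $Y$ and a morphism $Y\to X$, the map $|Y|\to|X|$ is continuous. Consequently, $X$ is a scheme if $|X|$ is covered by open sets $E$ for which $X_E$ is a scheme.
\item If $Z\to S$ is finite and $X_Z$ is a scheme, then $q:|X_Z|\to|X|$ is closed and has finite fibres.
\item Suppose in addition that $S$ is affine and $Z\to S$ is surjective. If $E\subset|X|$ is open and $q^{-1}(E)$ is affine, then $X_E$ is a scheme.
\end{enumerate}
\end{lem}

\begin{proof}
1. The morphism $Y\times_SS'\to X$ factors through $X'$, and $Y\times_SS'\to Y$ is a quotient map. Thus the $X_E$ are open subfunctors of $X$, and representable ones glue.

2. Let $C\subset X_Z$ be closed. The preimage of $q(C)$ in $X'$ is the image, under the finite morphism $X_Z\times_XX'=X'\times_SZ\to X'$, of the preimage of $C$. Hence it is closed. The fibre of $q$ over the class of $\Spec\Omega\to X$ is the image of the finite set $|\Spec\Omega\times_SZ|$.

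3. Let $S'_0\subset S'$ be an affine open. The affine scheme $q^{-1}(E)\times_SS'_0$ is finite and surjective over $E'\times_{S'}S'_0$. By Chevalley's theorem for arbitrary schemes \cite[Tag 05YU]{Stacks}, the latter is affine. So $E'\to S'$ is affine, and Theorem \ref{pure} applies.
\end{proof}

\subsection{Affine neighbourhoods}

Koll\'ar \cite[Corollary 48]{Kol} and Gross \cite[Theorem B]{Gross} proved that the existence of affine neighbourhoods of finite sets descends along finite surjections of algebraic spaces. We need an analogue for $X$, which is not known in advance to be an algebraic space. We repeatedly use prime avoidance: a finite subset of an open subset of an affine scheme lies in a principal open contained in that open subset.

\begin{prop}\label{core}
Let $Z\to S$ be finite and surjective, and flat over the complement of a closed subscheme $D\subset S$. Assume that $X_Z$ and $X_D$ are schemes. Let $x\in|X|$ be a point such that $q^{-1}(x)$ lies in an affine open $U\subset X_Z$. Then $x$ has an open neighbourhood $E$ such that $X_E$ is a scheme.
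\end{prop}

\begin{proof}
Let $s\in S$ be the image of $x$. After shrinking $S$ and $U$, we may assume that $S$ is affine and that either $s\in D$ or $D=\emptyset$. By Lemma \ref{topology}, $|X_D|$ is a closed subspace of $|X|$. For an open $O\subset X_Z$, put $O_D=O\times_SD$ and
\[
O^\flat=|X|\setminus q(X_Z\setminus O).
\]
This is the largest open subset of $|X|$ whose preimage lies in $O$.

\emph{Step 1: we may assume that $U_D$ is a union of fibres of $q$.} Suppose $s\in D$. Choose an affine open $N\subset X_D$ with $x\in N\subset U^\flat$. Then $q^{-1}(N)$ is open in $U_D$. Choose $f\in\OO(U)$ with $q^{-1}(x)\subset U_f$ and $(U_f)_D\subset q^{-1}(N)$. Next choose $h\in\OO(N)$ with $x\in N_h\subset(U_f)^\flat$. The pullback of $h$ to $(U_f)_D$ lifts to a function $\tilde h$ on the affine scheme $U_f$. The affine open $(U_f)_{\tilde h}$ contains $q^{-1}(x)$, and its part over $D$ is $q^{-1}(N_h)$. We replace $U$ by it.

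\emph{Step 2.} Now $U_1=q^{-1}(U^\flat)$ contains $U_D$ and $q^{-1}(x)$. There is $f\in\OO(U)$ with
\[
U_D\cup q^{-1}(x)\subset U_f\subset U_1 .
\]
Indeed, if $s\in D$ then $q^{-1}(x)\subset U_D$, and we take $f$ equal to $1$ on $U_D$ and to $0$ on the disjoint closed set $U\setminus U_1$. If $D=\emptyset$ we use prime avoidance. Put $E=(U_f)^\flat$ and $U_2=q^{-1}(E)$. Then $x\in E$ and $U_D\subset U_2\subset U_f$.

Over $S\setminus D$, the projection $\mathrm{pr}_1:U_1\times_XU_1=U_1\times_SZ\to U_1$ is finite locally free. So the norm of $\mathrm{pr}_2^*f$ along $\mathrm{pr}_1$ is a function on $U_1\setminus U_D$. It is invertible at $y$ exactly when $f$ is invertible on all of $q^{-1}(q(y))$, that is, when $y\in U_2$.

Therefore the open immersion $U_2\to U_f$ is an affine morphism over $U_f\setminus U_D$. It is an isomorphism over $U_2$, and these two opens cover $U_f$. Hence $U_2$ is affine, and Lemma \ref{topology} completes the proof.
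\end{proof}

\subsection{Quasi-sections}

\begin{defi}\label{enough}
We say that $p$ \emph{has enough quasi-sections} if, for every integral closed subscheme $Z\subset S$ and every $s\in Z$, there is a centred closed subscheme $W$ of the fibre $S'_s$ with the following property. For every dense open $O\subset W$ there are an open neighbourhood $Z_0$ of $s$ in $Z$, a finite surjection $\widetilde Z\to Z_0$, and an $S$-morphism $\widetilde Z\to S'$ which sends the fibre over $s$ into $O$.
\end{defi}

\begin{theo}\label{sufficiency}
A pure morphism with enough quasi-sections is of effective descent.
\end{theo}

\begin{proof}
The hypotheses pass to closed subschemes of $S$. By Noetherian induction, we may assume that $X_D$ is a scheme for every closed subscheme $D\neq S$. Fix $x\in|X|$, with image $s\in S$. It suffices to verify the hypotheses of Proposition \ref{core} over a neighbourhood of $s$.

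If $S$ is not reduced, take $Z=D=S_{\mathrm{red}}$. If $S$ is reduced and reducible, let $Z$ be the disjoint union of its irreducible components and $D$ the union of their pairwise intersections. In both cases $X_Z$ is a scheme, and $q^{-1}(x)$ has at most one point over each component of $Z$. So it lies in an affine open.

Suppose that $S$ is integral, and take $W\subset S'_s$ as in Definition \ref{enough} for $Z=S$. Put $k=k(s)$. Represent $x$ by a morphism $\Spec\Omega\to X$ with $\Omega$ algebraically closed, and let $\bar k\subset\Omega$ be the algebraic closure of $k$. We obtain a morphism
\[
\xi:\Spec\Omega\times_SS'\longrightarrow X\times_SS'=X'.
\]
Choose a point lying on all irreducible components of $W_\Omega$. Choose an affine open $U'\subset X'$ which contains its image under $\xi$ and lies over an affine open $S'_0\subset S'$. Then $C=W_\Omega\setminus\xi^{-1}(U')$ is closed and nowhere dense in $W_\Omega$.

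Let $C_0\subset W_{\bar k}$ be the closure of the set of $\bar k$-points whose base change to $\Omega$ lies in $C$. Then $(C_0)_\Omega\subset C$, so $C_0$ is nowhere dense. Its image in $W$ is therefore closed and nowhere dense. Let $O$ be the complement of that image. For every closed point $w\in O$, all points of $W_\Omega$ over $w$ come from $\bar k$-points outside $C_0$, so $\xi$ maps them into $U'$.

After shrinking $S$ around $s$, the hypothesis gives a finite surjection $Z\to S$ and an $S$-morphism $Z\to S'$ which sends the fibre over $s$ to closed points of $O$. The set $q^{-1}(x)\subset X_Z=X'\times_{S'}Z$ is the image of $\Spec\Omega\times_SZ$, so it maps into $U'$. In particular the fibre of $Z$ over $s$ maps into $S'_0$. Shrinking $S$ again, we may assume that $S$ is affine and that all of $Z$ maps into $S'_0$. Then $U'\times_{S'_0}Z$ is an affine open of $X_Z$ containing $q^{-1}(x)$. By generic flatness, $Z\to S$ is flat outside a proper closed subscheme $D$, and Proposition \ref{core} applies.
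\end{proof}

\section{Cyclic Resolutions}\label{cyclic}

Hironaka's example \cite[Appendix B, 3.4.1]{Har} contains two complete curves whose sum is numerically trivial. We need a relation of this kind involving $n$ curves, all of which are essential, together with control over what happens after base change.

Fix $n\geq4$, and read indices modulo $n$. Let $\Aff^n_\ZZ$ have coordinates $g_1,\dots,g_n$, and put $g=g_1\cdots g_n$. Let $\Delta_i$ be the open subset where $g_j$ is invertible for all $j\notin\{i,i+1\}$, and put $\Delta=\bigcup_i\Delta_i$. Let $Q\subset\Delta\times\Aff^2$ be the hypersurface $uv=g$. It contains the pairwise disjoint closed subschemes
\[
N_i=\{u=v=g_i=g_{i+1}=0\}.
\]
Over $\Delta_i$, define a closed subscheme of $Q\times\PP^1$, with homogeneous coordinates $[\lambda:\mu]$, by
\[
u\mu=g_i\lambda,\qquad v\lambda=(g/g_i)\mu .
\]
Its projection to $Q$ is an isomorphism away from $N_i$, and has fibres $\PP^1$ over $N_i$. Since $N_i$ does not meet the part of $Q$ over $\Delta_j$ for $j\neq i$, these schemes glue to a proper morphism $H\to Q$. Over $\Delta_i$, the scheme $H$ has the two charts
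\begin{equation}\label{charts}
\{\mu=1\}:\quad v\lambda=g/g_i,\ \ u=g_i\lambda;\qquad\qquad
\{\lambda=1\}:\quad u\mu=g_i,\ \ v=(g/g_i)\mu .
\end{equation}
In particular $H$ is flat over $\Delta$.

The divisor of $u$ is a sum $\Gamma_1+\dots+\Gamma_n$ of Cartier divisors, where $\Gamma_j$ lies over $V(g_j)$. Explicitly, over $\Delta_i$ the divisor $\Gamma_{i+1}$ is given by $\lambda=0$, while $\Gamma_i$ is given by $g_i=0$ in the first chart and by $u=0$ in the second. Put $M_j=\OO(\Gamma_j)$. On a fibre $\PP^1$ over a point of $N_i$ we have
\begin{equation}\label{degrees}
\deg M_{i+1}=1,\qquad\deg M_i=-1,\qquad\deg M_j=0\quad\text{for }j\notin\{i,i+1\}.
\end{equation}
The first equality holds because $M_{i+1}=\OO_{\PP^1}(1)$ over $\Delta_i$, and the second because $\Gamma_i+\Gamma_{i+1}$ is principal there.

For a morphism $B\to\Delta$ we write $H_B\to Q_B$ for the base change. If $\beta$ is a point of $V(g_i,g_{i+1})\subset B$, we call the fibre $\PP^1_{k(\beta)}$ over $(\beta,0,0)\in Q_B$ the \emph{exceptional line} over $\beta$.

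\begin{lem}[Unbroken cycles]\label{unbroken}
Let $B\to\Delta$ be the spectrum of a regular semi-local domain. Assume that the $V(g_j)\subset B$ are distinct regular integral divisors. For each $i$, let $\beta_i\in V(g_i,g_{i+1})$ be a closed point, and let $y_i$ be a point of the exceptional line $C_i$ over $\beta_i$. Then no affine open of $H_B$ contains $y_1,\dots,y_n$.
\end{lem}

\begin{proof}
The scheme $H_B$ is flat over $B$ with generic fibre $\mathbb{G}_m$, so it is integral. The charts \eqref{charts} show that it is regular and that the pullbacks of the $\Gamma_j$ are integral divisors. Their complement is $B\times\mathbb{G}_m$, which has trivial Picard group because $\OO(B)$ is factorial. So the $M_j$ generate $\Pic(H_B)$, and \eqref{degrees} gives
\begin{equation}\label{relation}
\sum_{i=1}^n\deg(L|_{C_i})=0\qquad\text{for all }L\in\Pic(H_B).
\end{equation}
Suppose that an affine open $U$ contains all the $y_i$. The curve $C_1\cap U$ is closed in $U$, so some $f\in\OO(U)$ is non-constant on it. Let $P$ be the divisor of poles of $f$. It is disjoint from $U$, so it contains no $C_i$, and $\deg(\OO(P)|_{C_i})\geq0$ for all $i$. It meets $C_1$, since otherwise $f$ would be regular, hence constant, on the complete curve $C_1$. Thus $\deg(\OO(P)|_{C_1})>0$, contradicting \eqref{relation}.
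\end{proof}

\begin{lem}[Broken cycles]\label{broken}
Let $B'$ be a Noetherian affine scheme over $\Delta$, let $I\subset\ZZ/n$, and let $c_i\in V(g_i,g_{i+1})\subset B'$ for $i\in I$. Assume that either $I\neq\ZZ/n$, or there is $j$ such that $c_{j-1}$ and $c_j$ have no common generization in $V(g_j)$. Then every finite set of points of $H_{B'}$ lying over $\{c_i: i\in I\}$ is contained in an affine open.
\end{lem}

\begin{proof}
After rotating the indices, either $0\notin I$ or $j=0$. In the first case put $M=M_0$.

In the second case, no irreducible component of $V(g_0)$ contains both $c_{n-1}$ and $c_0$. Remove from $B'$ the components containing neither point, and the intersections of the components through $c_{n-1}$ with those through $c_0$. This removes no $c_i$. Passing to an affine neighbourhood of the $c_i$, we may assume that $V(g_0)=V'\sqcup V''$ with $V',V''$ closed, $c_{n-1}\in V'$ and $c_0\in V''$. The canonical section of $M_0$ trivializes it over $B'\setminus V(g_0)$. Use it to glue $M_0$ over $B'\setminus V''$ with the trivial bundle over $B'\setminus V'$, and call the result $M$.

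In both cases, \eqref{degrees} shows that
\[
L=M_1\otimes M_2^{\otimes2}\otimes\dots\otimes M_{n-1}^{\otimes(n-1)}\otimes M^{\otimes n}
\]
has degree $1$ on the exceptional line over $c_i$ for every $i\in I$. So $L$ is ample on every fibre of the proper morphism $H_{B'}\to Q_{B'}$ lying over one of the $c_i$. By \cite[III, 4.7.1]{EGA}, it is relatively ample over an open subset of $Q_{B'}$ containing the image of the given finite set. As $Q_{B'}$ is affine, we may take this open subset to be affine. Its preimage then carries an ample line bundle, so each finite subset of it lies in an affine open \cite[II, 4.5.4]{EGA}.
\end{proof}

\section{Lifting of Stars}\label{stars}

We now prove Theorem \ref{necessity}. The plan is to attach a cyclic resolution to a star and to identify its $n$ special points. Identifying points with no common affine neighbourhood is a known way to produce algebraic spaces that are not schemes; see \cite{Schr}, where the idea is traced to Artin, and \cite{Kol}. What has to be arranged is that the space becomes a scheme after the \emph{given} base change.

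We use two results on algebraic spaces.
\begin{itemize}
\item[--] \emph{Pinching} \cite{TT}. Let $y_1,\dots,y_n$ be distinct closed points of a scheme $Y$, with identifications of their residue fields with $\Omega$. The pushout $X$ of $\Spec\Omega\leftarrow\bigsqcup_iy_i\to Y$ exists in algebraic spaces. The morphism $\nu:Y\to X$ is finite and surjective. The point $x=\Spec\Omega$ is closed in $X$, its preimage is $\bigsqcup_iy_i$, and $\nu$ is an isomorphism over $X\setminus\{x\}$.
\item[--] \emph{Gross's theorem} \cite[Theorem B]{Gross}. Let $Y\to X$ be a finite surjection of quasi-compact, quasi-separated algebraic spaces. If $Y$ is a scheme in which every finite set lies in an affine open, then so is $X$.
\end{itemize}

\begin{lem}\label{dedekind}
To prove that $p$ lifts stars, it suffices to construct lifts for data $(T,\sigma_1,\dots,\sigma_r)$ as in Definition \ref{star} of the following kind, where $T$ is not required to be essentially of finite type. The scheme $T$ is the spectrum of a semi-local principal ideal domain that is not a field, the images of the $\sigma_i$ are exactly its closed points, and $\Omega$ is finitely generated over the residue field $k(s)$ of the common image $s\in S$.
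\end{lem}

\begin{proof}
Take a star. Replacing $T$ by $\Aff^1_T$ and $\sigma_i$ by $(\sigma_i,0)$, we may assume that no $\sigma_i$ has generic image, since a lift of the new star projects to a lift of the old one. By amalgamation of fields, the existence of a lift is unaffected by changing $\Omega$ to a larger field, or to a smaller one over which the $\sigma_i$ are defined. So we may assume that $\Omega$ is finitely generated over $k(s)$.

For each point $t$ that is the image of some $\sigma_i$, choose a discrete valuation ring $V_t$ of the function field of $T$ that dominates $\OO_{T,t}$ and has residue field finitely generated over $k(t)$. One obtains it by blowing up $t$, localizing at a generic point of the exceptional divisor and applying the Krull--Akizuki theorem \cite[II, 7.1.7]{EGA}. The $V_t$ are distinct, so $R=\bigcap_tV_t$ is a principal ideal domain whose local rings at closed points are the $V_t$. After a finitely generated extension of $\Omega$, each $\sigma_i$ lifts to $\Spec R$. A lift of these points projects to a lift of the star.
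\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
Let $p$ be of effective descent. It is pure by Theorem \ref{pure}. Suppose that some $T=\Spec R$ and $\sigma_1,\dots,\sigma_r$ as in Lemma \ref{dedekind} have no lift. The morphism $T\to S$ factors through any affine neighbourhood of $s$, and effective descent is preserved by restriction to open subsets of $S$. So we may assume that $S$ is affine.

\emph{Step 1: the base of the cycle.} List all ordered pairs $(\sigma_i,\sigma_j)$ with the same image in $T$, including those with $i=j$, as
\[
(\rho_1,\rho_2),\ (\rho_3,\rho_4),\ \dots,\ (\rho_{n-1},\rho_n),
\]
repeating a pair if necessary so that $n\geq4$. Let $\varpi\in R$ generate the product of the maximal ideals, and put
\[
B_0=\Spec R[g_1,\dots,g_n,\theta_1,\dots,\theta_N]/(g_2g_4\cdots g_n-\varpi),
\]
where $N$ is the size of a generating set of $\Omega$ over $k(s)$. Define $b_i\in B_0(\Omega)$ over $\rho_i$ by sending $g_i$ and $g_{i+1}$ to $0$, the other $g_j$ to $1$, and the $\theta$'s to the generators. This is well defined because exactly one of $i$, $i+1$ is even. The image $\beta_i$ of $b_i$ has residue field $\Omega$, and no $\beta_i$ specializes to another. Let $B$ be the semi-localization of $B_0$ at $\beta_1,\dots,\beta_n$. The $g_j$ define a morphism $B\to\Delta$.

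We check the hypotheses of Lemma \ref{unbroken}. Near $\beta_i$, the even-indexed one of $g_i,g_{i+1}$ equals $\varpi$ times a unit, and the remaining variables identify $B_0$ with an open subset of an affine space over $R$. Hence $B$ and all the $V(g_j)$ are regular. The polynomial $g_2g_4\cdots g_n-\varpi$ is irreducible, so $B$ is integral, and so is $V(g_j)$ for odd $j$. For even $j$, the subscheme $V(g_j)\subset B_0$ is a disjoint union of affine spaces, one over each closed point of $T$. Only one of them survives in $B$, since $\beta_{j-1}$ and $\beta_j$ lie over the same closed point. Finally, $V(g_j)$ contains $\beta_{j-1}$, $\beta_j$ and no other $\beta_i$, so these divisors are distinct. Note also that the union of the closed fibres of $B\to T$ is $\bigcup_{j\text{ even}}V(g_j)$.

\emph{Step 2: the algebraic space.} Put $Y=H_B$, and choose an $\Omega$-rational point $y_i$ on the exceptional line over $\beta_i$. The $y_i$ are closed points, and they all induce the same morphism $\sigma:\Spec\Omega\to S$. So pinching them to one point $x=\Spec\Omega$ gives an algebraic space $X$ over $S$. It is quasi-compact and separated, because $Y$ is and $\nu:Y\to X$ is finite and surjective.

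\emph{Step 3: $X'=X\times_SS'$ is a scheme.} This is clear away from $x\times_SS'$. Let $x'$ be a point of $x\times_SS'$, with residue field $\Omega'$. It defines $\sigma'\in S'(\Omega')$ over $\sigma$. Choose an affine open $S'_0\subset S'$ containing the image of $\sigma'$, and let $c_i\in B\times_SS'_0$ be the point defined by $(b_i,\sigma')$. The points of $Y\times_SS'_0$ over $x'$ are those defined by the $(y_i,\sigma')$, and they lie over the $c_i$.

Let $B'$ be an irreducible component of the Noetherian affine scheme $B\times_SS'_0$. We claim that $B'$, with the points $c_i$ that it contains, satisfies the hypothesis of Lemma \ref{broken}. Otherwise the generic point $w$ of $B'$ specializes to every $c_i$, and for every $j$ the points $c_{j-1}$ and $c_j$ have a common generization $z_j$ in $B'\cap V(g_j)$. The image of $w$ in $B$ lies in no $V(g_j)$, because $V(g_j)$ does not contain all the $\beta_i$. Hence $w$ lies over the generic point of $T$. For even $j$, the point $z_j$ lies over the common image of $\rho_{j-1}$ and $\rho_j$. The images of $w$ and of these $z_j$ in $T\times_SS'$ then give a lift of $(T,\sigma_1,\dots,\sigma_r)$, a contradiction.

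Consider the finite surjection
\[
\psi:\widetilde Y=\bigsqcup_{B'}H_{B'}\longrightarrow X\times_SS'_0 .
\]
By the claim and Lemma \ref{broken}, $\psi^{-1}(x')$ lies in an affine open $U\subset\widetilde Y$. The complement of $\psi(\widetilde Y\setminus U)$ is an open neighbourhood of $x'$. Its preimage is open in the Noetherian affine scheme $U$, so every finite subset of that preimage lies in an affine open. By Gross's theorem the neighbourhood is a scheme.

\emph{Step 4: the contradiction.} The scheme $X'$ carries a canonical descent datum, which by assumption comes from an $S$-scheme $X^\natural$. Pick a point of $X'$ over $x$, and an affine neighbourhood of its image in $X^\natural$. The preimage $E'\subset X'$ of this neighbourhood is affine over $S'$ and stable under the descent datum. In particular it contains all points over $x$.

The preimage of $E'$ in $Y\times_SS'$ is finite over $E'$, hence affine over $S'$, and it is stable under the canonical datum. By Theorem \ref{pure}, it equals $U\times_SS'$ for an open $U\subset Y$ that is affine over $S$. So $U$ is affine and contains $y_1,\dots,y_n$. This contradicts Lemma \ref{unbroken}.
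\end{proof}

\section{Effective Descent Morphisms}\label{effective}

We prove Theorem \ref{main}. In all four cases, (i) implies (ii) by Theorem \ref{necessity}. By Theorem \ref{sufficiency}, it remains to show that lifting of stars implies the stated condition, and that the stated condition gives enough quasi-sections.

\subsection{Quasi-finite morphisms}

Assume that $p$ is quasi-finite and lifts stars. Given $s\in Z$, put $A=\OO_{Z,s}$, and let $\Omega$ be an algebraic closure of $k(s)$. Choose a finite extension $L$ of the fraction field of $A$ such that every point of $S'_L$ is $L$-rational. Let $\widetilde A$ be the integral closure of $A$ in $L$. There are finitely many pairs $(w,c)$ with $w\in S'_A(L)$ and $c\in S'_A(\Omega)$, where points are taken over $A$, and there is at least one because $p$ is surjective. Call such a pair \emph{good} if, for every $A$-homomorphism $\alpha:\widetilde A\to\Omega$, the point $(\alpha,c)$ of $S'_{\widetilde A}$ is a specialization of $w$.

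A good pair exists. Otherwise, choose for each pair a homomorphism $\alpha_{w,c}$ witnessing the failure. Then $(\alpha_{w,c},c)$ has a quasi-compact open neighbourhood not containing $w$. These finitely many neighbourhoods are defined over a finite $A$-subalgebra $A_1\subset\widetilde A$ with fraction field $L$. The restrictions of the $\alpha_{w,c}$ make $\Spec A_1$ a star. In a lift of this star, $\sigma'$ comes from some $c$, because the fibre $S'_s$ is finite and $\Omega$ is algebraically closed, and the point over the generic point is some $w$. This contradicts the choice of $\alpha_{w,c}$.

Let $(w,c)$ be good, and let $\Spec C\subset S'_A$ be an affine neighbourhood of $c$. Then $w$ is a homomorphism $C\to L$. Its closure in $\Spec(\widetilde A\otimes_AC)$ is the spectrum of the subring $\widetilde A[w(C)]\subset L$. This is quasi-finite and birational over the normal domain $\widetilde A$. By Zariski's Main Theorem \cite[Tag 00Q9]{Stacks}, it is an open subscheme of $\Spec\widetilde A$. Every maximal ideal of $\widetilde A$ is the kernel of some $\alpha$, so this open subscheme contains all closed points. Therefore $w(C)\subset\widetilde A$, and goodness says that $\alpha\circ w=c$ for every $\alpha$.

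The ring $A'=w(C)$ is a finite extension of $A$. Each $A$-homomorphism $A'\to\Omega$ extends to $\widetilde A$, so it is the one induced by $c$. Hence $\Spec A'$ has exactly one geometric point over $s$. Spreading out $\Spec A'\to S'$ to a neighbourhood of $s$ in $Z$ gives the condition in (a).

Conversely, assume that condition, and let $W\subset S'_s$ be the image of the unique point of $\widetilde Z$ over $s$. Its residue field is purely inseparable over $k(s)$, so $W$ is centred. Its only dense open subset is $W$ itself. Thus $p$ has enough quasi-sections. \qed

\begin{lem}\label{etale}
If $p$ is \'etale, the condition in \emph{(a)} holds for $(Z,s)$ if and only if $p$ has a section over a neighbourhood of $s$ in $Z$.
\end{lem}

\begin{proof}
A section satisfies the condition. Conversely, put $A=\OO_{Z,s}$. The scheme $\widetilde Z_A$ is local, so it maps into an affine open $\Spec C\subset S'_A$. The image $A'$ of $C$ in $\OO(\widetilde Z_A)$ contains $A$, is finite and unramified over $A$, and has one geometric point over $s$. Hence $A'\otimes_Ak(s)=k(s)$, and $A'=A$ by Nakayama's lemma. The resulting section over $A$ spreads out.
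\end{proof}

\subsection{Bases of dimension zero}

Assume that $p$ lifts stars, and let $s\in S$. Choose a finite Galois extension $L/k(s)$ such that the irreducible components of $(S'_s)_L$ are geometrically irreducible. Consider the star with $T=\Spec L$ and $\Omega=L$ whose points are given by all elements of $\mathrm{Gal}(L/k(s))$. In a lift, the $a_i$ are all the points of $(S'_s)_L$ above a single point of $S'_s$, and they lie on one irreducible component $W_0$. As they form a Galois-stable set, they lie on every conjugate of $W_0$. Hence the image of $W_0$ is a centred irreducible component of $S'_s$.

Conversely, let $W$ be a centred component of $S'_s$. Since $\dim S=0$, the only integral closed subscheme through $s$ is $\Spec k(s)$. Any closed point of a dense open $O\subset W$ serves as $\widetilde Z$. \qed

\subsection{Smooth projective morphisms}

In the Stein factorization $S'\to F\to S$, the second morphism is finite \'etale and the first is smooth with geometrically connected fibres \cite[X, 1.2]{SGA1}. If $p$ lifts stars, so does $F\to S$. The argument for case (a) and Lemma \ref{etale} then give the condition in (c).

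Conversely, assume that condition, fix $s\in Z$ and put $A=\OO_{Z,s}$. Pulling back $S'\to F$ along a section gives a closed subscheme $Y\subset S'_A$ that is smooth and projective over $A$, with geometrically irreducible fibres of some dimension $d$. Embed $Y$ in $\PP^m_A$, and take for $W$ its closed fibre.

Let $O\subset W$ be dense and open, so that $\dim(W\setminus O)<d$. By homogeneous prime avoidance, there are forms $h_1,\dots,h_d$ of positive degree over $k(s)$ whose common zero set meets $W$ in a finite set and misses $W\setminus O$. Lift them to $A$, and let $\widetilde Z\subset Y$ be their zero scheme. (This way of cutting out quasi-sections is standard; compare \cite{GLL}.) The scheme $\widetilde Z$ is proper over the local ring $A$ with finite closed fibre, so it is finite. It is surjective, because $d$ hypersurfaces always meet on a projective variety of dimension $d$. Its closed fibre lies in $O$, and it spreads out to a neighbourhood of $s$. \qed

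\subsection{Smooth morphisms over rings of integers}

We use Rumely's local--global principle \cite{Rum} in the form proved by Moret-Bailly \cite[Th\'eor\`eme 1.7]{MB}. \emph{Let $S$ be as in \emph{(d)}, and let $U\to S$ be separated, surjective and of finite type, with $U$ irreducible and with geometrically irreducible generic fibre. Then $U$ has a closed subscheme that is finite and surjective over $S$.}

Assume that $p$ is smooth and lifts stars. Let $s$ be a closed point, put $A=\OO_{S,s}$, and let $K$ be the function field. For a finite Galois extension $L/K$, let $T$ be the normalization of $\Spec A$ in $L$. Choose $L$ so large that the irreducible components of $S'_L$, and those of all closed fibres of $S'_T\to T$, are geometrically irreducible. Consider the star formed by all geometric points of $T$ over a fixed geometric point at $s$, and take a lift. Then the $a_i$ are all the points of $S'_T$ above a single point $s'\in S'_s$.

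Let $S'_1$ be the connected component of $S'_A$ through $s'$, and let $W$ be the connected component of $S'_s$ through $s'$. These schemes and their base changes below are regular, so their irreducible components are disjoint. Every component of $S'_1\times_AT$ maps onto $S'_1$, and hence contains some $a_i$. Since the $a_i$ have a common generization, $S'_1\times_AT$ is irreducible. So the generic fibre of $S'_1$ is geometrically irreducible.

Likewise, for a closed point $t\in T$, every component of $W_{k(t)}$ contains some $a_i$ over $t$. Any two of these points have a common generization in the fibre over $t$. So $W_{k(t)}$ is irreducible, and $W$ is geometrically irreducible. Removing from $S'_1$ the other components of its closed fibre and spreading out gives the condition in (d).

Conversely, assume that condition. Let $s$ be closed, let $U\subset S'$ be the given open subscheme, and let $W$ be the closure of $U_s$ in $S'_s$. It is geometrically irreducible. Let $O\subset W$ be dense and open. For $Z=\{s\}$, take a closed point of $O$. For $Z=S$, choose an affine open $U'\subset U$ whose fibre at $s$ is nonempty and contained in $O$. It is flat over $S$ with geometrically irreducible generic fibre, and hence irreducible. Its image contains an affine neighbourhood of $s$. Rumely's theorem over that neighbourhood provides $\widetilde Z$.

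Finally, at the generic point of $S$, take for $W$ the closure of the generic fibre of any such $U$ in $S'_K$. A closed point of a dense open of $W$ spreads out to a finite cover of a dense open of $S$. Thus $p$ has enough quasi-sections. This completes the proof of Theorem \ref{main}. \qed

\section{Further on Stars and Descent}\label{further}

Every smooth surjection $p$ with geometrically connected fibres lifts stars: for any star, $T\times_SS'$ is irreducible and so are its fibres over $T$. We now show that such a morphism need not be of effective descent. The non-schematic surface that appears is a contraction of the kind studied in \cite[6.7]{BLR}. The point here is that it becomes a scheme over its own smooth locus.

Let $V$ be a discrete valuation ring with uniformizer $\varpi$, fraction field $K$, and residue field $k$ of characteristic different from $2$ and $3$. Let $\EE$ be an elliptic curve over $V$, given by $y^2=x^3+bx+c$. For $a\in\EE(k)$, let $P_a\to\EE$ be the dilatation at $a$ \cite[3.2]{BLR}. It is obtained by blowing up $a$ and removing the strict transform of the closed fibre. The scheme $P_a$ is smooth over $V$, with generic fibre $\EE_K$ and closed fibre $\Aff^1_k$, and its closed fibre maps to $a$. By the universal property of dilatations, $G=P_0$ is a group scheme and $P_a$ is a $G$-torsor. This torsor is trivial over the henselization of $V$, where $a$ lifts to a section.

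\begin{prop}\label{mw}
If $a$ lies in the image of $\EE(V)\to\EE(k)$, then $P_a\to\Spec V$ is of effective descent. If no positive multiple of $a$ lies in that image, then it is not.
\end{prop}

\begin{proof}
In the first case $P_a$ has a section. For the second, let $X_0\subset\PP^2_V$ be the cubic $y^2=x^3+\varpi^4bx+\varpi^6c$, whose closed fibre is cuspidal. Its smooth locus is a group scheme acting on $X_0$ \cite[II, 2.7]{DR}. The map $(x,y)\mapsto(x/\varpi^2,y/\varpi^3)$ multiplies the local parameter $-x/y$ at the origin by $\varpi$, and identifies this smooth locus with $G$. The action of $G$ gives a descent datum on $X_0\times_VP_a$, whose sheaf is the twist $X=P_a\times^GX_0$.

Suppose that $X$ is a scheme. By faithfully flat descent it is proper over $V$. It contains $P_a=P_a\times^GG$ as the complement of a single point $x_0$ of the closed fibre. Let $U$ be an affine neighbourhood of $x_0$. Since $U_K$ is affine, there is a closed point $e\in X_K=\EE_K$ outside $U$. The closure of $e$ in $X$ misses $x_0$, so it is a subscheme of $P_a$ that is proper over $V$.

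Its image in $\EE$ is therefore the closure $\bar e$ of $e$ in $\EE$. So $\bar e$ is a relative effective Cartier divisor, of some degree $m>0$, whose closed fibre is supported at $a$ and hence equals $m[a]$. The class of $\bar e-m[0]$ in $\Pic^0(\EE)=\EE(V)$ reduces to $ma$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Take the Legendre curve $y^2=x(x-1)(x-t)$ over $V=\mathbb{C}[t]_{(t-2)}$. Its $j$-invariant is not constant, so $\EE(V)=\EE(\mathbb{C}(t))$ is finitely generated by the Lang--N\'eron theorem \cite{LaNe}. Hence only countably many points of the closed fibre have a positive multiple in the image of $\EE(V)$. For any other point $a$, the curves $P_0$ and $P_a$ have the required properties by Proposition \ref{mw}.
\end{proof}

\subsection{Applications}

We finish with some consequences of Theorem \ref{main}.

\begin{cor}[\'Etale descent]
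An \'etale morphism of finite type over a Noetherian scheme $S$ is of effective descent in $\Sch$ if and only if it has Zariski-local sections over each irreducible component of $S$. If $S$ is irreducible, this means that it is refined by a Zariski cover.
\end{cor}

\begin{proof}
Apply case (a) and Lemma \ref{etale}. Sections of an \'etale morphism extend over nilpotent thickenings, and an \'etale surjection is pure.
\end{proof}

Thus every \'etale cover of an irreducible Noetherian scheme that is not Zariski-locally split carries a non-effective descent datum of schemes. This includes all such Nisnevich covers.

\begin{cor}[Total ramification]
Let $L$ be a number field and $\ell$ a prime. The morphism $\Spec\ZZ[1/\ell]\sqcup\Spec\OO_L\to\Spec\ZZ$ is of effective descent if and only if $\ell$ is totally ramified in $L$.
\end{cor}

\begin{proof}
The morphism is faithfully flat and quasi-finite, and it has sections away from $\ell$. If $\ell$ is totally ramified, then $\Spec\OO_L$ and its fibre at $\ell$ verify the condition in (a) at $\ell$. Conversely, take $\widetilde Z$ for $Z=\Spec\ZZ$ and $s=\ell$. Its localization at $\ell$ is a local scheme, so it maps to $\Spec(\OO_L\otimes\ZZ_{(\ell)})$. This map is finite and dominant, hence surjective. So $\Spec\OO_L$ has exactly one geometric point over $\ell$.
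\end{proof}

\begin{cor}[Connected fibres]
A smooth surjection of finite type with geometrically connected fibres is of effective descent if it is projective over a Noetherian base, or if its base is the spectrum of the ring of integers of a number field.
\end{cor}

\begin{proof}
The conditions in (c) and (d) hold, with $F=S$ and with the open subscheme $S'$, respectively.
\end{proof}

\begin{cor}[Fields]
Let $k$ be a field. For a finite extension $L/k$, the morphism $\Spec L\to\Spec k$ is of effective descent if and only if $L/k$ is purely inseparable. Every geometrically irreducible $k$-scheme of finite type is of effective descent over $k$.
\end{cor}

\begin{proof}
This is case (b), since every nonempty $k$-scheme is faithfully flat over $k$.
\end{proof}

\begin{rem}
Over a field, effective descent does not require a geometrically irreducible subscheme. Let $L_1$ and $L_2$ be distinct separable quadratic extensions of $k$. Take a closed point of $\Aff^1_{L_1}$ with residue field $L_1L_2$, and pinch it along $\Spec L_1L_2\to\Spec L_2$. Every residue field of the resulting curve contains $L_1$ or $L_2$, so the curve has no geometrically irreducible subscheme. Its two geometric components meet, however. It is therefore centred, and of effective descent by case (b).
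\end{rem}

\end{document}
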